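# Fully frustrated Ising-Heisenberg model with pair interactions only as an exactly soluble zero-field eight-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spin-1/2 Ising-Heisenberg model on a lattice of edge-sharing octahedra is solved exactly without any multispin interaction. If one of the four Ising couplings of each Heisenberg pair has the opposite sign, the model is equivalent to the zero-field eight-vertex model at all temperatures. The same holds when the pair is replaced by any time-reversal-invariant quantum cluster of any spin. For the spin-1/2 XXZ pair the critical surface and the exponents are found in closed form. There is at most one transition, and the specific-heat exponent $\alpha$ takes every value below $1/2$. It diverges to $-\infty$ at the isotropic ferromagnetic point, where the critical line ends in the infinite-order transition of the F model. Such a divergence was reported earlier for a model with quartic interactions, but we show that $\alpha\ge0$ in that model for every spin. Re-entrant transitions are established for spins $S\ge1$.

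## I. Introduction

Very few two-dimensional quantum spin models can be solved at nonzero temperature and also display spontaneous order. Many of the known examples are hybrid Ising-Heisenberg models, in which small quantum clusters communicate through Ising spins. A cluster attached to two or three Ising spins can be traded for effective pair couplings, so these models usually inherit the critical behavior of the planar Ising model [1–3].

A cluster attached to four Ising spins also generates a quartic coupling [4,5], and the effective model is an eight-vertex model [6]. Baxter's solution [1,7] applies if the effective nearest-neighbor couplings vanish. The critical exponents then vary continuously, in agreement with weak universality [8]. The difficulty is that these couplings depend on temperature and vanish only exceptionally.

Strečka, Čanová and Minami [9] removed this difficulty on a lattice of edge-sharing octahedra by attaching each XYZ Heisenberg pair to the Ising spins through quartic interactions alone. They obtained an exact solution at all temperatures, and reported re-entrant transitions and an infinite-order critical point at the isotropic limit. A later mixed-spin model uses triplet interactions to the same end [10]. In contrast, the pair-interaction models on the Union Jack [11] and square-hexagon [12] lattices meet Baxter's condition only when the couplings are tuned together with the temperature. Jüngling [13] did obtain nonuniversal exponents from pair interactions, in a classical and nonplanar Ising model. To our knowledge, no Ising-Heisenberg model with only pair interactions has been found to have this property at all temperatures.

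The goal of this work is to show that frustration can take the place of the multispin interactions. We use the sign pattern of Villain's fully frustrated model [14], for which the unwanted couplings generated by adjacent clusters cancel.

This improves on Ref. [9] in three respects. First, all interactions are ordinary two-spin exchanges. Second, the solution covers arbitrary spins, single-ion anisotropy and biquadratic exchange, which are extensions proposed in Ref. [9] for the quartic model, as well as a transverse field. Third, the present model does have the infinite-order end point, whereas the quartic model turns out not to have one.

The paper is organized as follows. Section II defines the model, derives the mapping and bounds the exponents for an arbitrary cluster. Section III treats the ground state, phase diagram and exponents of the XXZ case, and then the quartic model and two further particular cases. Section IV contains the conclusions.

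## II. Ising-Heisenberg model and its equivalence to the zero-field eight-vertex model

Place Ising spins $\sigma=\pm1/2$ on a periodic $L\times L$ square lattice, with $L$ a multiple of four. The corners $1,2,3,4$ of the face $p=(i,j)$ are $(i,j)$, $(i+1,j)$, $(i+1,j+1)$ and $(i,j+1)$. Two Heisenberg spins, above and below the face, complete an octahedron. The Hamiltonian is $\hat{\mathcal H}=\sum_p\hat{\mathcal H}_p$ with

$$
\hat{\mathcal H}_p=-\sum_{\gamma=x,y,z}J_\gamma \hat S^\gamma_{p1}\hat S^\gamma_{p2}
-I(\sigma_{p1}+\sigma_{p2}-\sigma_{p3}+\sigma_{p4})(\hat S^z_{p1}+\hat S^z_{p2}). \tag{1}
$$

Every loop through two adjacent faces and their two common Ising spins contains one negative coupling, so the model is fully frustrated.

It is useful to work with a general cluster of finite dimension,

$$
\hat{\mathcal H}_p=\hat H_0-\sum_{k=1}^4\sigma_{pk}\hat O_k , \tag{2}
$$

where $\hat H_0$ and $\hat O_k$ are Hermitian operators on the cluster of the face $p$. We assume only that some unitary or antiunitary operation preserves $\hat H_0$ and reverses every $\hat O_k$. Time reversal does this whenever $\hat H_0$ is even and the $\hat O_k$ are linear in the spin operators.

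The cluster Hamiltonians commute, so

$$
\mathcal Z=\sum_{\{\sigma\}}\prod_p\omega(\sigma_{p1},\sigma_{p2},\sigma_{p3},\sigma_{p4}),\qquad
\omega=\mathrm{Tr}_p\,e^{-\beta\hat{\mathcal H}_p}, \tag{3}
$$

with $\beta=1/(k_{\rm B}T)$. By our assumption, $\omega$ is unchanged when all four Ising spins are reversed. Hence $\ln\omega$ consists of a constant, six pair terms $R_{kl}\sigma_k\sigma_l$ and a quartic term, where $R_{kl}=\sum_\sigma\sigma_k\sigma_l\ln\omega$ is a sum over the 16 corner configurations.

Each lattice edge belongs to two faces. The total couplings on horizontal and vertical edges are therefore

$$
R_{12}+R_{34}=\ln\frac{\omega_{++++}\,\omega_{++--}}{\omega_{+-+-}\,\omega_{+--+}},\qquad
R_{14}+R_{23}=\ln\frac{\omega_{++++}\,\omega_{+--+}}{\omega_{+-+-}\,\omega_{++--}}. \tag{4}
$$

The remaining diagonal and quartic terms constitute the zero-field eight-vertex model in its spin representation [6]. Distinct products of spins are linearly independent, so the Ising spins are distributed as in that model if and only if

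$$
\omega_{++++}=\omega_{+-+-},\qquad \omega_{++--}=\omega_{+--+}. \tag{5}
$$

No condition arises for faces with one minority spin. This is the spin form of the known fact that only the products $\omega_5\omega_6$ and $\omega_7\omega_8$ of the vertex weights matter on a torus [1,15].

The criterion (5) singles out the signs in Eq. (1). Let $\hat O_k=I_k\hat M$ with $\hat M\ne0$ and all $I_k\neq0$. Then $\omega=F(\sum_kI_k\sigma_k)$, where

$$
F(h)=\mathrm{Tr}\,e^{-\beta(\hat H_0-h\hat M)} . \tag{6}
$$

The logarithm of $\mathrm{Tr}\,e^{\hat X}$ is convex in $\hat X$, and strictly so in every direction other than the identity. Thus the even function $F$ increases strictly with $|h|$, and Eq. (5) becomes

$$
(I_1+I_3)(I_2+I_4)=0=(I_1-I_3)(I_2-I_4).
$$

*Up to a rotation of the lattice, the only solution is $I_3=-I_1$, $I_4=I_2$, at any temperature.*

The same pattern works for two arbitrary nonzero operators $\hat O_1=-\hat O_3=\hat A$ and $\hat O_2=\hat O_4=\hat B$, which need not commute with each other or with $\hat H_0$. Put $x_p=\sigma_{p1}-\sigma_{p3}$ and $y_p=\sigma_{p2}+\sigma_{p4}$, both of which lie in $\{0,\pm1\}$. The weight of a face is $\Phi(x_p,y_p)$, where

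$$
\Phi(x,y)=\mathrm{Tr}\,e^{-\beta(\hat H_0-x\hat A-y\hat B)}=\Phi(-x,-y). \tag{7}
$$

Define

$$
a=\Phi(0,1),\quad b=\Phi(1,0),\quad c=\sqrt{\Phi(1,1)\Phi(1,-1)},\quad d=\Phi(0,0). \tag{8}
$$

Let $W_p$ equal $a,b,c,d$ when the signs of $(\sigma_{p1}\sigma_{p3},\sigma_{p2}\sigma_{p4})$ are $(+,+)$, $(-,-)$, $(-,+)$, $(+,-)$, respectively. These are the weights called $\omega_1,\omega_3,\omega_5,\omega_7$ in Ref. [9]. Inspection of the four cases gives

$$
\Phi(x_p,y_p)=W_p\,\rho^{\,x_py_p},\qquad \rho=\sqrt{\Phi(1,1)/\Phi(1,-1)} .
$$

The powers of $\rho$ cancel in every configuration, because

$$
\sum_px_py_p=\sum_p\left[(\sigma_{p1}\sigma_{p2}-\sigma_{p4}\sigma_{p3})+(\sigma_{p1}\sigma_{p4}-\sigma_{p2}\sigma_{p3})\right]=0. \tag{9}
$$

Indeed, each edge enters once with each sign. We arrive at the central result:

$$
\mathcal Z=\sum_{\{\sigma\}}\prod_pW_p\equiv\mathcal Z_{\rm 8V}(a,b,c,d). \tag{10}
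$$

*For every cluster, all couplings and all temperatures, the partition function and all Ising correlations coincide with those of the zero-field eight-vertex model with the weights (8).*

For the model (1), with spin 1/2 and $\hat M=\hat S_1^z+\hat S_2^z$, the weights are

$$
a=b=F(I),\qquad c=\sqrt{F(2I)F(0)},\qquad d=F(0), \tag{11}
$$

$$
F(h)=2e^{\beta J_z/4}\cosh\!\Big[\beta\sqrt{h^2+\tfrac1{16}(J_x-J_y)^2}\Big]+2e^{-\beta J_z/4}\cosh\!\Big[\tfrac{\beta}{4}(J_x+J_y)\Big].
$$

We take the following facts from Baxter's solution (Ref. [1], Chap. 10). The model is disordered if each weight is smaller than the sum of the other three. It is ordered if one weight exceeds that sum, and critical in the case of equality. On the critical manifold, define $\mu\in(0,\pi)$ by

$$
\tan^2\frac\mu2=\begin{cases}ab/cd&\text{if $a$ or $b$ is the largest weight,}\\ cd/ab&\text{if $c$ or $d$ is the largest weight.}\end{cases} \tag{12}
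$$

The need to distinguish these cases is spelled out in Ref. [16]. Along a path that crosses the manifold transversally, the exponents of the specific heat, correlation length, magnetization and polarization [17] are

$$
\alpha=2-\frac\pi\mu,\qquad \nu=\frac{\pi}{2\mu},\qquad \beta_{\rm m}=\frac{\pi}{16\mu},\qquad \beta_{\rm e}=\frac{\pi-\mu}{4\mu}. \tag{13}
$$

At integer values of $\pi/\mu$, the leading singular term of the free energy acquires a logarithm or has zero amplitude. There $\alpha$ stands for $2-2\nu$.

The two lines of Eq. (12) are related by a change of variables. Let $\eta_\ell=+,+,-,-$ for $\ell\equiv0,1,2,3 \pmod 4$, and put

$$
\tau_{i,j}=\eta_{i+j}\,\sigma_{i,j}. \tag{14}
$$

This reverses $\sigma_{p1}\sigma_{p3}$ and preserves $\sigma_{p2}\sigma_{p4}$ on every face. It therefore interchanges $a\leftrightarrow c$ and $b\leftrightarrow d$.

The function $\ln\Phi$ is even and strictly convex along both axes, so $d<a$ and $d<b$. Convexity on the segments joining $(1,1)$ to $(-1,1)$ and to $(1,-1)$ gives $a\le c$ and $b\le c$. Thus $c$ is always the largest weight, and the system is ordered precisely when

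$$
R\equiv\frac{c}{a+b+d}>1. \tag{15}
$$

At $R=1$ we have $ab+cd=(a+d)(b+d)$, so Eq. (12) becomes

$$
\cos^2\frac\mu2=\frac{ab}{(a+d)(b+d)}>\frac14 . \tag{16}
$$

Consequently, *$\mu<2\pi/3$ and $\alpha<1/2$ for every cluster.* We shall see that this bound is sharp.

## III. Results and discussion

We begin with the spin-1/2 XXZ case $J_x=J_y=J\Delta$, $J_z=J$, where $I>0$, $\Delta>0$ and $J\neq0$. Measure energies from $-J/4$. In a field $h$ the two polarized states of a pair then have energies $\mp h$. The two entangled states $(|{+-}\rangle\pm|{-+}\rangle)/\sqrt2$ have energies $-\varepsilon$ and $-\varepsilon'$, where

$$
\varepsilon=\tfrac12(|J|\Delta-J),\qquad \varepsilon'=\tfrac12(-|J|\Delta-J)<\varepsilon .
$$

Apart from a common factor, the weights (11) are

$$
a=b=C+w,\qquad c^2=(2C^2-1+w)(1+w),\qquad d=1+w, \tag{17}
$$

$$
C=\cosh\beta I,\qquad w=\tfrac12\big(e^{\beta\varepsilon}+e^{\beta\varepsilon'}\big)=e^{-\beta J/2}\cosh\tfrac{\beta J\Delta}{2}.
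$$

Consider first the ground state. As $\beta\to\infty$, the weights $a$, $c$ and $d$ grow exponentially at the rates $\max(I,\varepsilon)$, $\frac12[\max(2I,\varepsilon)+\max(0,\varepsilon)]$ and $\max(0,\varepsilon)$. There are three open regimes.

- For $\varepsilon>2I$, every pair is entangled and the Ising spins are free.
- For $0<\varepsilon<2I$, the weight $c$ dominates. The Ising spins form one of the four diagonal stripe patterns $\sigma_{i,j}=\frac12\eta_{i+j+\ell}$. The pairs form a checkerboard of polarized and entangled states.
- For $\varepsilon<0$, we find $d/a\to0$ and $c/a\to\sqrt2$. At $\varepsilon=0$ the latter limit is $\sqrt3$.

The last regime occurs for $J>0$ and $\Delta\le1$. Its limiting weights are those of the six-vertex F model. That model is critical for $c/a\le2$, is ordered for $c/a>2$, and has an infinite-order transition at $c/a=2$ [1,18].

We now turn to finite temperatures. With $s=\sqrt w$, Eq. (17) gives

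$$
\begin{aligned}
c^2-(2a+d)^2&=2\left[(w-1)C^2-2(3w+1)C-(4w^2+3w+1)\right]\\
&=2\left[(s-1)C-(2s^2+s+1)\right]\left[(s+1)C+2s^2-s+1\right].
\end{aligned}
$$

The last factor is positive. The critical condition is therefore

$$
s>1,\qquad \cosh\beta_{\rm c}I=u(s)\equiv 2s+3+\frac4{s-1}, \tag{18}
$$

and the system is ordered exactly when $s>1$ and $\cosh\beta I>u(s)$.

The solutions of Eq. (18) can be counted. If $\varepsilon\le0$, then $w<1$ for all $\beta>0$ and there is none. If $\varepsilon>0$, the convex function $w(\beta)$ starts at $1$ and diverges. It therefore exceeds $1$ exactly on an interval $(\beta_0,\infty)$, where it is increasing. On this interval, order is present when

$$
I>\varphi(\beta)\equiv\beta^{-1}\operatorname{arcosh}u(s(\beta)).
$$

The function $\varphi$ tends to $\infty$ as $\beta\to\beta_0$, and to $\varepsilon/2$ as $\beta\to\infty$.

To see that $\varphi$ decreases, note that $du/ds<2$ and $\sqrt{u^2-1}>2s$. In addition, $d\ln w/d\beta\le\varepsilon$ and $e^{\beta\varepsilon}\le2w$. Hence

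$$
\beta\frac{d}{d\beta}\operatorname{arcosh}u<\beta\frac{d\ln s}{d\beta}\le\frac{\beta\varepsilon}{2}\le\ln(\sqrt2\,s)<\operatorname{arcosh}u ,
$$

which is the inequality $d\varphi/d\beta<0$. It follows that *there is exactly one critical temperature if*

$$
0<|J|\Delta-J<4I, \tag{19}
$$

*and none otherwise.* The ordered phase lies below it. The strict inequality also shows that the critical manifold is crossed transversally, so Eq. (13) applies with temperature as the variable.

The critical exponents take an equally simple form. At criticality, $a=u+s^2=(s+1)(s^2+1)/(s-1)$ and $d=s^2+1$. Equation (16) then yields

$$
\cos\frac\mu2=\frac12\left(1+\frac1{s_{\rm c}}\right),\qquad s_{\rm c}^2=e^{-\beta_{\rm c}J/2}\cosh\frac{\beta_{\rm c}J\Delta}{2}. \tag{20}
$$

Fix $J$ and $\Delta$ with $\varepsilon>0$, and let $I$ grow from $\varepsilon/2$ to $\infty$. Then $\beta_{\rm c}$ decreases from $\infty$ to $\beta_0$, and $s_{\rm c}$ decreases from $\infty$ to $1$. Thus *$\alpha$ decreases strictly from $1/2$ to $-\infty$ and takes each intermediate value once.* This already happens for the isotropic antiferromagnetic pair, $J<0$ and $\Delta=1$.

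The minimum of $u$ is $5+4\sqrt2$, attained at $s=1+\sqrt2$. At fixed $I$ the highest critical temperature is therefore $k_{\rm B}T_{\rm c}=I/\operatorname{arcosh}(5+4\sqrt2)$. By Eq. (20) it occurs exactly at the Ising value $\mu=\pi/2$.

For a ferromagnetic pair, the ordered phase occupies the window $1<\Delta<1+4I/J$. The critical temperature vanishes at both ends. Otherwise a limit of solutions would solve Eq. (18) at $\varepsilon=0$ or $\varepsilon=2I$, where no solution exists. At the upper end, $s_{\rm c}\ge e^{\beta_{\rm c}\varepsilon/2}/\sqrt2\to\infty$, so $\alpha\to1/2$.

At the lower end, $u(s_{\rm c})$ diverges like $e^{\beta_{\rm c}I}/2$, while $s_{\rm c}\le e^{\beta_{\rm c}\varepsilon/2}$. This forces $s_{\rm c}\to1$, with $s_{\rm c}-1\simeq8e^{-\beta_{\rm c}I}$. Since $\varepsilon'<-J$, it follows that $e^{\beta_{\rm c}\varepsilon}=2$ up to terms exponentially small in $\beta_{\rm c}$. Equation (20) gives $\mu^2\simeq32e^{-\beta_{\rm c}I}$. Hence, as $\Delta\to1^+$,

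$$
k_{\rm B}T_{\rm c}\simeq\frac{J(\Delta-1)}{\ln4},\qquad
\alpha\simeq-\frac{\pi}{\sqrt{32}}\;2^{\,I/[J(\Delta-1)]}\to-\infty . \tag{21}
$$

The origin of this divergence is seen by letting $T\to0$ at fixed $\beta\varepsilon$. Then $d/a\to0$ and $c^2/a^2\to2+e^{\beta\varepsilon}$. The neighborhood of the isotropic point is thus described by the F model, and the critical line ends at its infinite-order transition, $e^{\beta\varepsilon}=2$. The infinite order refers to the thermal singularity. The ground-state energy itself has a level crossing at $\Delta=1$.

The order can be observed directly on the Heisenberg pairs. In a field $h$, a pair occupies one of its two entangled states with probability $q(h)=w/(\cosh\beta h+w)$. The quantity $q(I(x_p+y_p))$ equals a function of $|x_p|$ and $|y_p|$, minus $\frac12[q(0)-q(2I)]x_py_p$.

In the variables (14) the ordered phase is ferromagnetic and translation invariant, and

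$$
x_py_p=(-1)^{i+j}(\tau_{p1}+\tau_{p3})(\tau_{p2}+\tau_{p4}).
$$

Let $P_0$ be the spontaneous polarization [17], that is, four times the nearest-neighbor correlation of $\tau$ in the phase with $\langle\tau\rangle>0$. In that phase,

$$
\langle q_p\rangle=\text{const}-\tfrac12(-1)^{i+j}\,[q(0)-q(2I)]\,P_0 . \tag{22}
$$

The checkerboard of entangled pairs therefore melts with the exponent $\beta_{\rm e}$.

Let us compare these results with the quartic model of Ref. [9], which we allow to have an arbitrary cluster:

$$
\hat{\mathcal H}_p=\hat H_0-(J_1\sigma_{p1}\sigma_{p3}+J_2\sigma_{p2}\sigma_{p4})\,\hat Q .
$$

The original choice is $\hat Q=\hat S_1^z\hat S_2^z$. With $G(h)=\mathrm{Tr}\,e^{-\beta(\hat H_0-h\hat Q)}$ and $h_\pm=(J_1\pm J_2)/4$, the weights are

$$
a=G(h_+),\qquad b=G(-h_+),\qquad c=G(-h_-),\qquad d=G(h_-).
$$

If $|h_+|\ge|h_-|$, convexity of $\ln G$ gives both $\max(a,b)\ge\max(c,d)$ and $ab\ge cd$. If $|h_+|\le|h_-|$, both inequalities are reversed. In either case Eq. (12) gives $\mu\ge\pi/2$. Thus *$\alpha\ge0$ in the quartic model, for every spin and every $\hat H_0$.*

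For the spin-1/2 pair with $J_1=J_2=J_4$, the weights of Ref. [9] satisfy $c=d$ and $a+b=2c\cosh(\beta J_4/8)$. The critical condition $|a-b|=2c$ then implies $ab=c^2\sinh^2(\beta_{\rm c}J_4/8)$, so that

$$
\tan\frac\mu2=\sinh\frac{|J_4|}{8k_{\rm B}T_{\rm c}} . \tag{23}
$$

As $T_{\rm c}\to0$ one obtains $\alpha\to1$, rather than the reported $\alpha\to-\infty$. The discrepancy arises because Ref. [9] uses the second line of Eq. (12) in a case where $a$ or $b$ is the largest weight.

The transformation (14) provides an independent check. It maps the case $J_1=J_2$ onto the case $J_1=-J_2$, so the two have identical partition functions. Yet Ref. [9] finds $\alpha<0$ for the former and $0<\alpha<1$ for the latter. The latter values are the correct ones for both. The mapping and the phase boundaries of that work are not affected.

The remaining range $1/2\le\alpha<1$ can also be reached with pair interactions. Adding the diagonal couplings $-J'(\sigma_{p2}\sigma_{p4}-\sigma_{p1}\sigma_{p3})$ to Eq. (1) multiplies $c$ by $e^{\beta J'/2}$ and $d$ by $e^{-\beta J'/2}$. At any temperature, one value of $J'$ makes the new weights satisfy $c=a+b+d$, while $cd/ab$ is unchanged. By Eq. (17), this ratio tends to $0$ for $w=1$, $C\to\infty$, and to $\infty$ for $w=C\to\infty$. Every $\mu\in(0,\pi)$, and so every $\alpha<1$, is therefore attained.

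Next we show that re-entrance occurs for larger spins. Consider the model (1) with two spins $S\ge1$ and ferromagnetic XXZ exchange, $0\le\Delta\le1$. In a field $h>0$ the unique ground state of a pair is fully polarized, with energy $-JS^2-2Sh$.

At $h=0$ and $\Delta=1$ the ground level has degeneracy $g=4S+1$. For $\Delta<1$ the degeneracy is $g=2$. This follows because the exchange is then a convex combination of the isotropic and Ising exchanges, whose only common ground states are the two polarized states. Equation (11) gives

$$
R\to\tfrac13\quad(T\to\infty),\qquad R\to\tfrac12\sqrt g\quad(T\to0). \tag{24}
$$

At $\Delta=1$ we have $g\ge5$, so the system is ordered at all sufficiently low temperatures. This order is selected by entropy alone, an instance of order by disorder [19]. By continuity, $R>1$ still holds at any one of these temperatures when $\Delta$ is slightly below $1$. For such $\Delta$, however, $R\to1/\sqrt2$ as $T\to0$. Hence *for every $S\ge1$, $I>0$ and $J>0$, a sufficiently weak easy-axis anisotropy produces an ordered phase with disordered phases both above and below it.*

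The same continuity argument shows that the lowest transition moves to $T=0$ as $\Delta\to1^-$. Since $d/a\le(2S+1)^2e^{-2S\beta I}$, Eq. (16) again gives $\mu\to0$ in this limit.

Before concluding, we consider the smallest possible cluster, a single spin 1/2 in a transverse field $\Gamma>0$:

$$
\hat{\mathcal H}_p=-\Gamma\hat S_p^x-I(\sigma_{p1}+\sigma_{p2}-\sigma_{p3}+\sigma_{p4})\hat S^z_p . \tag{25}
$$

This is Villain's nearest-neighbor square-lattice model with a transverse field on one sublattice. The version with a field on both sublattices has been studied by field-theoretical and numerical methods [20]. A rotation by $\pi$ about the $x$ axis supplies the required symmetry, and Eq. (11) holds with

$$
F(h)=2\cosh\left(\tfrac\beta2\sqrt{h^2+\Gamma^2}\right).
$$

At $\Gamma=0$ one has $c^2=2a^2-d^2$, so $R<1$ and there is no transition. For $\Gamma>0$, strict convexity of $\sqrt{h^2+\Gamma^2}$ gives $c/a\to\infty$ as $T\to0$, so a transition exists.

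To prove that it is unique, use $\beta\,\partial_\beta\ln F=\ln F-\mathcal S$. Here $\mathcal S(h)\le\ln2$ is the entropy of the single spin, which is positive and decreases with $|h|$. It follows that

$$
\beta\,\partial_\beta\ln\frac ca>\ln\frac ca-\frac{\ln2}{2},\qquad
\beta\,\partial_\beta\ln\frac cd>\ln\frac cd .
$$

Both right-hand sides are positive at $R=1$, where $c/a>2$ and $c/d>3$. Hence $1/R=2a/c+d/c$ has a negative $\beta$ derivative at every critical point, and there is only one such point.

Strict concavity of $\ln\cosh\sqrt v$ in $v$ gives $F(I)^4>F(2I)F(0)^3$. This is the inequality $ab>cd$, so $\alpha<0$.

As $\Gamma\to0$, the absence of a transition at $\Gamma=0$ forces $\beta_{\rm c}\to\infty$. Then $d/a\to0$, and the critical condition reduces to $c^2/a^2\to4$. In this limit

$$
c^2/a^2\simeq2\cosh(\beta\Gamma/2)\,e^{-O(\beta\Gamma^2/I)},
$$

so that

$$
k_{\rm B}T_{\rm c}\simeq\frac{\Gamma}{2\ln(2+\sqrt3)},\qquad\alpha\to-\infty . \tag{26}
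$$

As $\Gamma\to\infty$, the bounds $\ln3<\ln(c/d)\le\beta_{\rm c}I^2/(2\Gamma)$ force $\beta_{\rm c}\Gamma\to\infty$. Expanding the square roots then gives $\ln(c/d)=[2+o(1)]\ln(a/d)+o(1)$. Together with $c/d=2a/d+1$, this implies $a/d\to1+\sqrt2$, and Eq. (16) gives $\alpha\to0$. By continuity, *varying the field alone drives $\alpha$ through all negative values.*

## IV. Conclusions

We have shown that the fully frustrated Ising-Heisenberg model on edge-sharing octahedra, with pair interactions only, is equivalent to the zero-field eight-vertex model at all temperatures. The equivalence holds for any quantum cluster with a spin-reversal symmetry. If the four Ising spins couple to a common cluster operator, the frustrated pattern is the only one with nonzero couplings for which their distribution takes this form. The mapping is an identity on finite lattices, and the statements about phases and exponents follow from it and from Baxter's solution.

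For the spin-1/2 XXZ pair, Eqs. (18)–(20) give the complete phase diagram and the exponents. The exponent $\alpha$ fills the whole interval $(-\infty,1/2)$ allowed for this class, and diagonal pair couplings extend the range to $(-\infty,1)$. The critical line ends at an infinite-order point, which the quartic model of Ref. [9] cannot possess. Larger spins give re-entrant transitions. A single spin in a transverse field gives a planar nearest-neighbor model whose exponents are tuned by the field.

We have not determined the exact number of transitions for $S\ge1$. A longitudinal field or a uniform nearest-neighbor coupling between the Ising spins takes the model outside the present solution, and these cases remain open.
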